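\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{A Short Proof of the Classification of M\"obius Deformable Hypersurfaces, with a Correction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Ma and Wang stated a classification of the umbilic-free hypersurfaces $f:M^n\to\R^{n+1}$, $n\ge4$, that are not determined by their M\"obius metric. Jimenez and Tojeiro found a missing class and amended the result for $n\ge5$. We give a short proof of the whole classification for all $n\ge4$. It applies the Gauss and Codazzi equations to the sum and the difference of the two M\"obius second fundamental forms. The proof also reveals a second missing class: conformally flat hypersurfaces of non-constant M\"obius curvature, built from the tangent lines of a conic.
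\end{abstract}

\section{Introduction}

A metric attached to a submanifold often determines it up to congruence, and the problem is then to list the exceptions. For surfaces in a space form with given metric and mean curvature, the exceptions are the \emph{Bonnet pairs}. For hypersurfaces of dimension $n\ge5$ with given conformal structure they were found by Cartan \cite{Ca}, and they all have a principal curvature of multiplicity at least $n-2$. See \cite{DT} for a modern treatment.

In M\"obius geometry, an umbilic-free hypersurface $f:M^n\to\R^{n+1}$ carries a M\"obius metric $g$ and a M\"obius second fundamental form $B$, which together determine it \cite{W}. Li, Ma and Wang \cite{LMW} asked when $g$ alone suffices. Throughout, $M$ is connected, $n\ge4$, hypersurfaces have no umbilics, and congruence means M\"obius congruence.

\begin{Definition}
Let $f,\bar f:M^n\to\R^{n+1}$ have the same M\"obius metric. We call $\bar f$ a \emph{M\"obius deformation} of $f$ if the two maps are not congruent, that is, if the open set
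\[
U=\{p\in M:\ \bar B_p\ne\pm B_p\}
\]
is not empty. If $f$ has no deformation, it is \emph{M\"obius rigid}.
\end{Definition}

This includes the deformations of \cite{LMW}, whose images are required to be non-congruent, and those of \cite{JT}, for which $U$ is required to be dense.

\begin{Theorem}[\cite{LMW}]\label{rigid}
If all principal curvatures of $f$ have multiplicity less than $n-2$ at every point, then $f$ is M\"obius rigid.
\end{Theorem}

We say that $f$ \emph{lies over} a curve or surface $u$ in Euclidean, spherical or hyperbolic space if it is congruent, respectively, to the cylinder, the cone or the rotational hypersurface over $u$. The other terms in the main theorem are explained in Section~3.

\begin{Theorem}\label{main}
Let the principal curvatures of $f:M^n\to\R^{n+1}$, $n\ge4$, have constant multiplicities, and let $\bar f$ be a M\"obius deformation of $f$. Then the highest multiplicity is $n-1$ or $n-2$.

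$1)$ If it is $n-1$, then near every point of $U$ the hypersurfaces $f,\bar f$ lie over a Bonnet pair of developable surfaces, and either
\begin{itemize}
\item[(a)] $g$ has constant curvature, and each of $f,\bar f$ lies over a curvature-spiral; or
\item[(b)] the Bonnet pair is a conic pair.
\end{itemize}

$2)$ If it is $n-2$, then near every point of a dense open subset of $U$, either
\begin{itemize}
\item[(a)] $f,\bar f$ lie over a Bonnet pair in $\R^3$, $S^3$ or $H^3$; or
\item[(b)] the mean curvature spheres of $f$ form a space-like minimal surface in de Sitter space, and $\bar f$ is congruent to a member of the associated family of $f$.
\end{itemize}
Moreover, if $f$ lies over a surface $u$ near such a point, then $2${\rm(a)} holds with $u$ as one member of the pair.

Conversely, all four constructions give M\"obius deformations.
\end{Theorem}

\begin{Remark}
The main theorem of \cite{LMW} (Theorem~1.5 there) lists only 1(a) and 2(a), and in that form it is false. Class 2(b) was found by Jimenez and Tojeiro \cite{JT}, who proved for $n\ge5$ that it completes part~2). Class 1(b) appears in neither paper. Remarks~\ref{counter1} and~\ref{counter2} show that both classes are needed for every $n\ge4$, even if the images are required to be non-congruent. The restriction to $U$ is implicit in the proofs of \cite{LMW}, as is the passage to a dense open subset. Remark~\ref{outside} shows why one must restrict to $U$.
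\end{Remark}

\begin{Remark}
The proof in \cite{LMW} makes a separate moving-frame computation for each multiplicity. The proof in \cite{JT} treats multiplicity $n-2$ and $n\ge5$, using flat bilinear forms, a computation in a principal frame, and arguments from Cartan's classification. We work instead with
\[
P=B+\bar B,\qquad D=B-\bar B .
\]
The difference of the two Gauss equations is bilinear in $P,D$. Apart from one case in dimension four, it forces one of them to have rank two. The Codazzi equation is linear, so it holds for that tensor, and a computation with $2\times2$ matrices handles the multiplicities $n-1$ and $n-2$ together. Beyond textbook submanifold theory, the proof uses only Wang's congruence theorem.
\end{Remark}

\begin{Remark}
Several ingredients are borrowed. Subtracting second fundamental forms is classical in Bonnet's problem \cite{LT}, and our use of the splitting tensor is standard \cite{DT}. Theorem~\ref{reduction} is a version of results in \cite{DFT,LMW}. We reprove it with the constant subspace introduced in \cite{LMW}. The combination of curvatures in Section~6 also comes from \cite{LMW}. Curvature-spirals are from \cite{G,LMW}, and the associated family is from \cite{DG,JT}. Flat Bonnet surfaces in $\R^3$ were studied in \cite{CK,R}, and we claim no priority for Euclidean conic pairs as surfaces.
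\end{Remark}

Section~2 recalls the structure equations and Section~3 describes the examples. Section~4 contains the reduction to Bonnet pairs and Section~5 the linear algebra. Theorem~\ref{rigid} is proved in Section~6, and the two parts of Theorem~\ref{main} in Sections~7 and~8.

\section{M\"obius invariants and the Codazzi equation}

A \emph{lift} of $f$ to the light cone of $\R^{n+3}_1$ is a map
\[
Y=\rho\Big(\frac{1+|f|^2}{2},\frac{1-|f|^2}{2},f\Big),\qquad \rho>0 .
\]
It induces the metric $\rho^2\,df\cdot df$, with connection $\nabla$ and curvature $R$. A \emph{tangent sphere} is a unit vector field $F$ orthogonal to $Y$ and $dY$. Let $N$ be the null vector orthogonal to $F$ and $dY$ with $\ip NY=1$. Then
\begin{equation}\label{structure}
\begin{split}
X(Y_*Z)&=Y_*\nabla_XZ+\ip{SX}ZF-\ip{LX}ZY-\ip XZN,\\
X(F)&=-Y_*SX-\omega(X)Y,
\end{split}
\end{equation}
where $S,L$ are symmetric endomorphisms and $\omega$ is a $1$-form. Write $X\wedge Z=\ip Z\cdot X-\ip X\cdot Z$. The Gauss and Codazzi equations are
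\begin{gather}
R(X,Z)=SX\wedge SZ+LX\wedge Z+X\wedge LZ,\label{gauss}\\
(\nabla_XS)Z-(\nabla_ZS)X=\omega(X)Z-\omega(Z)X.\label{codazzi}
\end{gather}
For functions $\mu$ and $t>0$, replacing $F$ by $F+\mu Y$ changes $S$ to $S-\mu I$, and replacing $Y$ by $tY$ changes $S$ to $S/t$. Hence there is a choice, unique up to the sign of $F$, for which
\begin{equation}\label{normal}
\tr S=0,\qquad |S|^2=\frac{n-1}{n}.
\end{equation}
For this choice, $Y$ is the \emph{canonical lift}, with $\rho^2=\frac n{n-1}(|II|^2-nH^2)$, and its metric is the \emph{M\"obius metric} $g$. The sphere $F$ is the \emph{mean curvature sphere} $\xi$, and $S$ is the \emph{M\"obius second fundamental form} $B$. Reversing the normal changes the sign of $B$. We use the canonical lift unless we say otherwise.

\begin{Theorem}[Wang \cite{W}]\label{wang}
Two hypersurfaces $f,\bar f:M^n\to\R^{n+1}$ are congruent if and only if $\bar g=g$ and $\bar B=\pm B$.
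\end{Theorem}

Let $TM=E\oplus\Delta$ be an orthogonal splitting. The letters $T,T'$ always denote sections of $\Delta$. The \emph{splitting tensor} $C_T:E\to E$ is $C_TX=-(\nabla_XT)_E$. It is symmetric for all $T$ exactly when $E$ is integrable. We call $\Delta$ \emph{umbilical} if $(\nabla_TT')_E=\ip T{T'}\delta$ for some section $\delta$ of $E$. In that case $\Delta$ is integrable.

\begin{Lemma}\label{kernel}
Let $S$ be any symmetric tensor that satisfies \eqref{codazzi} and vanishes on a distribution $\Delta$ of rank at least two. Then
\begin{itemize}
\item[(i)] $\omega|_\Delta=0$ and $S\nabla_TT'=\ip T{T'}\omega^\sharp$; so $\Delta$ is umbilical if $\Delta=\ker S$;
\item[(ii)] the $E$-block of $\nabla_TS$ is $SC_T$; so $SC_T$ is symmetric, with trace $T(\tr S)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $(\nabla_XS)T=-S\nabla_XT\in E$ for all $X$, equation \eqref{codazzi} gives
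\[
(\nabla_TS)X=-S\nabla_XT+\omega(T)X-\omega(X)T .
\]
For $X\in\Delta$ independent of $T$, the $\Delta$-component gives $\omega|_\Delta=0$. For $X\in E$, the inner product with $T'$ gives the rest of (i), and the $E$-component gives (ii). The $\Delta$-block of $\nabla_TS$ is zero, so it adds nothing to the trace.
\end{proof}

\section{Examples of deformations}

Let $\Q^m_\epsilon$ be the space form of curvature $\epsilon\in\{0,1,-1\}$, with metric $g_\epsilon$. In the half-space model of hyperbolic space, the formulas
\[
(x,y)\mapsto(x,y),\qquad (x,(t,y))\mapsto(tx,y),\qquad ((x,t),y)\mapsto(x,ty)
\]
define conformal maps $\Q^{m+1}_\epsilon\times\Q^{n-m}_{-\epsilon}\to\R^{n+1}$ for $\epsilon=0,1,-1$ respectively. In the light cone, the last two are the inclusion of the product of a sphere and a hyperboloid lying in complementary orthogonal subspaces.

For a hypersurface $u:\Sigma^m\to\Q^{m+1}_\epsilon$, these maps take $u\times\mathrm{id}$ to the \emph{cylinder}, the \emph{cone} and the \emph{rotational hypersurface} over $u$. By conformal invariance we may compute $g$ and $B$ in the product metric. If $u$ has metric $I_u$ and shape operator $A_u$, then
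\begin{equation}\label{product}
g=\rho^2(I_u+g_{-\epsilon}),\qquad
B=\rho^{-1}\Big(A_u\oplus0-\frac{\tr A_u}{n}I\Big),
\end{equation}
where $(n-1)\rho^2=n|A_u|^2-(\tr A_u)^2$.

\begin{Example}[Bonnet pairs]
Surfaces $u,\bar u:\Sigma^2\to\Q^3_\epsilon$ form a \emph{Bonnet pair} if they have the same metric and mean curvature, and $A_{\bar u}\ne\pm A_u$. They then have the same principal curvatures. By \eqref{product}, the hypersurfaces over them are deformations of each other.
\end{Example}

Suppose now that $A_u$ has rank one, with non-zero eigenvalue $k=1/r$. Then $\Sigma$ is locally $\Q^m_\epsilon$, and $g=r^{-2}(g_\epsilon+g_{-\epsilon})$ is conformally flat. The product metric has Schouten tensor $\frac\epsilon2(g_\epsilon-g_{-\epsilon})$. By the usual conformal change formula, the Schouten endomorphism of $g$ is
\begin{equation}\label{schouten}
r(\Hess r+\epsilon rI)\oplus0-\tfrac12(|dr|^2+\epsilon r^2)I,
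\end{equation}
with derivatives and norms taken on $\Q^m_\epsilon$. Therefore
\begin{equation}\label{constant}
g\text{ has constant curvature}\iff \Hess r+\epsilon rI=0 .
\end{equation}

\begin{Example}[Curvature-spirals]
A curve in $\Q^2_\epsilon$ is a \emph{curvature-spiral} if its curvature $k$ satisfies $(1/k)''+\epsilon/k=0$ with respect to arc length. We include the Euclidean circle. By \eqref{constant}, these are exactly the curves over which $g$ has constant curvature. Composing such a hypersurface with a local isometry of $g$ that moves the simple principal direction gives a deformation.
\end{Example}

A surface in $\Q^3_\epsilon$ is \emph{developable} if its second fundamental form is $k\nu^2$, with $k>0$ and $\nu$ a unit $1$-form. Its Gauss equation says that the metric is that of $\Q^2_\epsilon$. Its Codazzi equation reads $d(k\nu)\,\nu^\sharp=k\nu\wedge\nabla\nu^\sharp$. Since $\nabla\nu^\sharp\perp\nu^\sharp$, both sides vanish. So developable surfaces correspond locally to submersions $s$ from $\Q^2_\epsilon$ to $\R$ whose level curves (the rulings) are geodesics, through $k\nu=ds$.

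Realize $\Q^2_\epsilon$ in the quadric $x_0^2+\epsilon(x_1^2+x_2^2)=1$ of $\R^3$. Every linear form $\gamma$ satisfies $\Hess\gamma+\epsilon\gamma I=0$ on it. Each ruling lies in the kernel of a linear form $\gamma_s$, which we normalize to have gradient of length one along the ruling. Extend $s$ to an open cone in $\R^3$, constant on rays. Differentiating $\gamma_{s(x)}(x)=0$ gives
\begin{equation}\label{ruling}
\gamma_s'(x)\,ds=-\gamma_s,\qquad\text{hence}\qquad k^{-2}=\gamma_s'(x)^2\quad\text{on }\Q^2_\epsilon .
\end{equation}

\begin{Example}[Conic pairs]\label{conic}
Let $q$ be a quadratic form of signature $(+,+,-)$ on $\R^3$. Near a point of $\Q^2_\epsilon$ where $q>0$, the planes tangent to the cone $q=0$ cut out two transversal geodesic foliations. Take one of them, with forms $\gamma_s$.

On $\ker\gamma_s$, both $q$ and $(\gamma_s')^2$ have rank one and vanish on the line of contact. So they are proportional, and we can reparametrize $s$ to make them equal. By \eqref{ruling}, we obtain a developable surface with these rulings and with $k=q^{-1/2}$. The two foliations thus give a Bonnet pair, which we call a \emph{conic pair}.
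\end{Example}

\begin{Remark}\label{counter1}
Take $\epsilon=0$ and $r^2=q=x_1^2+2x_2^2-1$, on a small disc where $q,x_1,x_2>0$. Let $f,\bar f$ be the cylinders over the conic pair. The matrix $r\Hess r=\diag(1,2)-dr\otimes dr$ has determinant $-2/q$, so $g$ does not have constant curvature.

Furthermore, the eigenvalues of \eqref{schouten} determine $q$ and $q|dr|^2=x_1^2+4x_2^2$. Hence every local isometry of $g$ preserves $x_1$ and $x_2$. It therefore preserves $\bar B$, whose quadratic form is $q^{-1}\bar\nu^2-g/n$, and cannot carry it to $\pm B$. So no open piece of $f(M)$ is congruent to a piece of $\bar f(M)$. This contradicts part~1) of \cite[Theorem~1.5]{LMW}.
\end{Remark}

The last family consists of the hypersurfaces with principal curvatures $H+\lambda,H-\lambda,H,\dots,H$. Put $\Delta=\ker B$ and $E=\Delta^\perp$. Let $J$ be a rotation of $E$ by a right angle, extended by zero on $\Delta$.

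\begin{Proposition}[cf.\ \cite{JT}]\label{minimal}
If $B$ has rank two, then locally $\xi$ factors through a space-like minimal surface $\zeta$ in the de Sitter space $S^{n+2}_1$. There is also an \emph{associated family} of hypersurfaces $f_\theta$, $\theta\in\R$, with M\"obius metric $g$ and $B_\theta=\cos\theta\,B+\sin\theta\,BJ$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{kernel} and \eqref{structure}, $\Delta$ is integrable and $\xi=\zeta\circ\pi$, where $\pi$ projects onto a local leaf space. As $|X(\xi)|=|BX|$, the surface $\zeta$ is space-like and $\pi_*|_E$ is conformal. The vector $Y$ is normal to $\zeta$, and the second fundamental form $\alpha$ of $\zeta$ satisfies
\[
\ip{\alpha(\pi_*X,\pi_*Z)}Y=\ip{BX}Z .
\]
Hence $\ip{\tr\alpha}Y=0$. Differentiating along a leaf shows that $\tr\alpha$ is also orthogonal to $Y_*\Delta$ and to $T(Y_*T)$. For unit $T$ we have $\ip{T(Y_*T)}Y=-1$, so these vectors and $Y$ span the $n$-dimensional normal space. Thus $\tr\alpha=0$.

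Let $R_\theta$ be rotation by $\theta$. As for any minimal surface, $\alpha(R_\theta\cdot,\cdot)$ satisfies the Gauss, Codazzi and Ricci equations with the same metric and normal connection. It defines a surface $\zeta_\theta$ whose normal bundle is identified with that of $\zeta$. Let $Y_\theta$ be the null normal vector corresponding to $Y$. The normal parts of $dY_\theta$ and $dY$ agree, and their tangential parts differ by a rotation. So $Y_\theta$ induces $g$ and is a lift of a hypersurface $f_\theta$. Its tangent sphere $\zeta_\theta\circ\pi$ has $S=B_\theta$, which satisfies \eqref{normal}.
\end{proof}

\begin{Remark}\label{counter2}
Let $\zeta$ be a linearly full minimal surface in $S^4$ with non-constant curvature $K$; see \cite{Br} for a supply. Its normal vectors sweep out, at regular points, a minimal hypersurface of $\R^5$ with Gauss map $\zeta$. Let $f$ be its product with $\R^{n-4}$. Then $B$ has rank two and $\xi=(0,0,\zeta,0)$ spans five dimensions. If $f$ lay over a surface, this curvature sphere would span at most four. So $f$ is not of type 2(a).

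At a point where $dK\ne0$, the M\"obius invariant $|\ip{B_\theta\nabla K}{\nabla K}|$ of $f_\theta$ varies with $\theta$. For suitable $\theta$ and small $M$, its ranges for $f$ and $f_\theta$ are disjoint, so the images have no congruent open pieces.
\end{Remark}

\begin{Remark}\label{outside}
No classification holds outside the closure of $U$. Let $u$ be a negatively curved helicoidal surface that is a right helicoid on one strip of orbits and is non-minimal on another. The intrinsic reflection $\sigma$ reversing all orbits preserves the mean curvature. So the cylinders over $u$ and $u\circ\sigma$ are deformations of each other. On the first strip $\sigma^*II_u=-II_u$. The two surfaces are congruent there, and both can be modified by the same arbitrary small bump.
\end{Remark}

\section{Reduction to curves and surfaces}

\begin{Theorem}\label{reduction}
Let $TM=E\oplus\Delta$ be an orthogonal splitting such that $\Delta$ is umbilical, $B=\mu I$ on $\Delta$, and every $C_T$ is a multiple of the identity. Suppose that $m=\operatorname{rank}E$ is $2$, or that $m=1$ and $g$ has constant curvature. Then $f$ locally lies over some $u:\Sigma^m\to\Q^{m+1}_\epsilon$, with $E$ and $\Delta$ tangent to the two factors.
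\end{Theorem}

\begin{proof}
Use the tangent sphere $F=\xi+\mu Y$, so that $S=B-\mu I$ vanishes on $\Delta$. If $C_T=aI$, Lemma~\ref{kernel}(ii) gives $T(\tr S)=a\tr S$ and $T|S|^2=2a|S|^2$. But $|S|^2-\frac1n(\tr S)^2=|B|^2$ is a non-zero constant, so $a=0$. Therefore
\begin{equation}\label{warp}
(\nabla_XT)_E=\ip XT\delta\qquad\text{for all }X\in TM .
\end{equation}

We claim that $L=\ell I$ on $\Delta$ for some function $\ell$. If $m=1$, then $SX\wedge SZ=0$, and \eqref{gauss} makes $L$ scalar on all of $TM$. If $m=2$, differentiate \eqref{warp} to get
\[
(R(X,Z)T)_E=\ip ZT\Theta X-\ip XT\Theta Z,\qquad \Theta X=(\nabla_X\delta)_E-\ip X\delta\delta,
\]
and compare with \eqref{gauss}. For a basis $X,Z$ of $E$ this gives $\ip{LZ}TX=\ip{LX}TZ$, so $L\Delta\subset\Delta$. For a unit $X\in E$ and $Z=T'$ it gives $\ip{LT'}T=\ip{\Theta X-LX}X\ip{T'}T$. The claim follows.

Put $W=Y_*\delta-\ell Y-N$ and $V=Y_*\Delta\oplus\R W$. Note that $W\perp Y_*\Delta$ and $\ip WY=-1$. Let $T_i$ be an orthonormal frame of $\Delta$ and $\tau_i=\ip{T_i}\cdot$. By \eqref{structure} and \eqref{warp},
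\begin{equation}\label{parallel}
d(Y_*T_i)\equiv\tau_iW\pmod{Y_*\Delta}.
\end{equation}
Exterior differentiation gives $\tau_i\wedge dW\equiv0\pmod V$. There are at least two independent $\tau_i$, so $dW\equiv0\pmod V$. Thus $V$ is a constant subspace.

If $V$ is non-degenerate, the $V$-component of $Y$ is the non-null vector $-W/\ip WW$. So $Y=t(u+v)$, with $t>0$, $u\in\Q^{m+1}_\epsilon\subset V^\perp$, $v\in\Q^{n-m}_{-\epsilon}\subset V$ and $\epsilon=\pm1$. Since $Y_*\Delta\subset V$, the map $u$ is constant along $\Delta$. For $X\in E$, the vector $X(v)\in V$ is orthogonal to $v$, and to $Y_*\Delta$ by \eqref{parallel}. So $v$ is constant along $E$.

If $V$ is degenerate, its radical $\R W$ is a fixed null line, which we move to the point $\infty=\R(1,-1,0)$. Then $V=\R W\oplus V_0$ with $V_0\subset\R^{n+1}$, and $Y_*\Delta\subset V$ gives $f_*\Delta=V_0$. Hence $f_*E\perp V_0$. The components $u,v$ of $f$ in $V_0^\perp,V_0$ are again constant along $\Delta,E$ respectively, and we put $\epsilon=0$.

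In both cases $(u,v)$ is an immersion, so in suitable local product coordinates it is $u\times\mathrm{id}$.
\end{proof}

The next proposition is the central step of the classification.

\begin{Proposition}\label{key}
Let $f,\bar f$ have the same M\"obius metric, with $\bar B\ne\pm B$ everywhere. Suppose that $D=B-\bar B$ has rank two and that $B=\mu I$ on $\Delta=\ker D$. If $\mu$ has no zeros, or if $E=\Delta^\perp$ is integrable, then $f,\bar f$ locally lie over a Bonnet pair.
\end{Proposition}

\begin{proof}
The tensor $D$ satisfies \eqref{codazzi} with the form $\omega-\bar\omega$. By Lemma~\ref{kernel}, $\Delta$ is umbilical and $DC_T$ is symmetric and trace-free. So $C_T=(D|_E)^{-1}(DC_T)$ is a product of two trace-free symmetric $2\times2$ matrices. That is,
\[
C_T=aI+bJ,
\]
where $J$ is a rotation of $E$ by a right angle. By the same lemma, $SC_T$ is symmetric for $S=B-\mu I$. Hence
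\[
0=b(SJ+JS)=b(\tr S)J=-n\mu bJ .
\]
Under either hypothesis $b=0$, so Theorem~\ref{reduction} applies to both $f$ and $\bar f$.

They are thus given by maps $u\times v$ and $\bar u\times\bar v$ on one local product $\Sigma^2\times\Sigma'$. By \eqref{product},
\[
\rho^2(I_u+v^*g_{-\epsilon})=\bar\rho^2(I_{\bar u}+\bar v^*g_{-\bar\epsilon}),
\]
where $\rho,\bar\rho$ are functions on $\Sigma$. Restriction to $\Sigma'$ shows that $\bar\rho/\rho$ is constant. Since $\dim\Sigma'\ge2$, comparing curvatures gives $\bar\epsilon=\epsilon$, and $\bar\rho=\rho$ if $\epsilon\ne0$. If $\epsilon=0$, we achieve $\bar\rho=\rho$ by a homothety. Now $v,\bar v$ differ by an isometry of $\Q^{n-2}_{-\epsilon}$, which is induced by a M\"obius transformation, and $I_u=I_{\bar u}$. Finally, \eqref{product} gives $\tr A_u=-n\rho\mu=\tr A_{\bar u}$ and $A_{\bar u}\ne\pm A_u$.
\end{proof}

\section{Algebraic structure of the sum and the difference}

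Let $f,\bar f$ have the same M\"obius metric. By \eqref{normal}, $P=B+\bar B$ and $D=B-\bar B$ satisfy $\tr P=\tr D=\tr PD=0$. Subtracting the two Gauss equations gives, with $\Lambda=2(\bar L-L)$,
\begin{equation}\label{polar}
PX\wedge DZ+DX\wedge PZ=\Lambda X\wedge Z+X\wedge\Lambda Z .
\end{equation}
Reversing the normal of $\bar f$ exchanges $P$ and $D$.

\begin{Theorem}\label{algebra}
At each point of $U$, after exchanging $P$ and $D$ if necessary, either
\begin{itemize}
\item[(i)] $D$ has rank two and $P$ is a multiple of the identity on $\ker D$; or
\item[(ii)] $n=4$, and in some orthonormal basis $P=\diag(t,t,-t,-t)$ and $D=\diag(a,-a,b,-b)$, with $tab\ne0$.
\end{itemize}
\end{Theorem}

\begin{proof}
Choose an orthonormal basis with $De_i=d_ie_i$, and put $p_i=P_{ii}$. In \eqref{polar} take $X=e_i$, $Z=e_j$. For distinct $i,j,k$, the coefficients of $e_i\wedge e_k$ and $e_i\wedge e_j$ give
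\[
d_iP_{jk}=\Lambda_{jk},\qquad p_id_j+p_jd_i=\Lambda_{ii}+\Lambda_{jj}.
\]
The first equation shows, for $j\ne k$:
\begin{equation}\label{off}
\text{if }P_{jk}\ne0,\text{ then all }d_i\text{ with }i\ne j,k\text{ are equal.}
\end{equation}
Put $v_i=(p_i,d_i)\in\R^2$, and give $\R^2$ the non-degenerate product $(p,d)\cdot(p',d')=pd'+p'd$. The second equation shows that
\begin{equation}\label{ortho}
(v_i-v_k)\cdot(v_j-v_l)=0\qquad(i,j,k,l\text{ distinct}).
\end{equation}
Summing the second equation over $j\ne i$ gives $-2p_id_i=(n-2)\Lambda_{ii}+\tr\Lambda$. Summing over $i$ then gives $\tr\Lambda=0$. Hence
\begin{equation}\label{diagonal}
(n-2)(p_id_j+p_jd_i)+2p_id_i+2p_jd_j=0\qquad(i\ne j).
\end{equation}

To obtain (i), it suffices to find $n-2$ basis vectors that are eigenvectors of $P$ and have the same $v_i=(p,d)$. Indeed, \eqref{diagonal} then gives $pd=0$, say $d=0$. Being trace-free and non-zero, $D$ has rank exactly two.

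\emph{Case 1: $P$ and $D$ do not commute.} We may assume $P_{12}\ne0$ and $d_1\ne d_2$. By \eqref{off}, $d_3=\dots=d_n=d$, and we may assume $d_1\ne d$. Let $j,k\ge3$ be distinct. Then \eqref{off} gives $P_{jk}=P_{2k}=0$, and also $P_{1k}=0$ if $d_2\ne d$. If $d_2=d$, we arrange $P_{1k}=0$ beforehand by rotating $e_2,\dots,e_n$. So $e_3,\dots,e_n$ are eigenvectors of $P$. By \eqref{ortho}, $(d_1-d_2)(p_j-p_k)=0$, so $v_3=\dots=v_n$.

In the remaining cases we take $P$ diagonal as well.

\emph{Case 2: they commute and $n\ge5$.} The $v_i$ have sum zero, and they span $\R^2$ because $P,D$ are non-zero and orthogonal. So three of them, say $v_1,v_2,v_3$, are not collinear. By \eqref{ortho}, $v_4=\dots=v_n=v$. As $v_4=v_5$, equation \eqref{ortho} also makes $v_1-v$, $v_2-v$, $v_3-v$ mutually orthogonal. Two of these form a basis, so the third is zero. Thus $n-2$ of the $v_i$ coincide.

\emph{Case 3: they commute and $n=4$.} Now \eqref{diagonal} gives $(p_1+p_j)(d_1+d_j)=0$ for $j=2,3,4$. After an exchange and a renumbering, $p_1+p_3=p_1+p_4=0$. Then $P=\diag(t,t,-t,-t)$ with $t\ne0$. Hence $d_1+d_2=0$ and $D=\diag(a,-a,b,-b)$. This is (i) if $ab=0$, and (ii) otherwise.
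\end{proof}

\section{Low multiplicities: proof of rigidity}

\begin{Proposition}\label{four}
Alternative {\rm(ii)} of Theorem~\ref{algebra} does not occur.
\end{Proposition}

\begin{proof}
It holds exactly where $P$ and $D$ are both invertible, which is an open set. This set is the union of two relatively closed subsets, according to whether $P$ and $D$ are exchanged. If it is not empty, one of these has an interior point. So we may assume that (ii) holds as written on an open set, with $t=|P|/2$.

Pass to the lifts $tY,t\bar Y$, which both induce $t^2g$. In this metric $P/t$ satisfies \eqref{codazzi} for some form $\omega$, and so do $P/t\mp I$, with the same form. Their kernels $\Delta_\pm$ are complementary orthogonal plane fields. Lemma~\ref{kernel}(i) gives first $\omega=0$, and then that $\Delta_\pm$ are totally geodesic. Hence they are parallel, and the mixed sectional curvatures $K_{13},K_{14},K_{23},K_{24}$ of $t^2g$ vanish. Let $\lambda_i$ be the eigenvalues of $B/t=(P+D)/2t$. By \eqref{gauss},
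\[
0=K_{13}+K_{24}-K_{14}-K_{23}=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)=ab/t^2,
\]
a contradiction.
\end{proof}

\begin{Proposition}\label{local}
At each $p\in U$, the tensor $B$ has an eigenvalue $\mu$ of multiplicity $n-1$ or $n-2$, and its other eigenvalues are simple. Suppose that $\mu(p)\ne0$, or that $\mu\equiv0$ near $p$. Then, for a suitable normal of $\bar f$, throughout a neighborhood of $p$ the tensor $D$ has rank two and $B=\bar B=\mu I$ on $\ker D$.
\end{Proposition}

\begin{proof}
Choose the normal so that Theorem~\ref{algebra}(i) holds at $p$. Then $B=\bar B=\mu I$ on $\ker D$. On the orthogonal plane, $B$ and $\bar B$ are different but have the same trace and norm, so neither is scalar there. This proves the first assertion.

If $\mu(p)\ne0$, the trace-free tensor $P$ equals $2\mu I$ on $\ker D$, so its rank is at least $n-1\ge3$. This persists near $p$, and so no exchange occurs there. If $\mu\equiv0$, then $P$ and $D$ both have rank two and kernel $\ker B$, and either normal will do.
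\end{proof}

Under the hypothesis of Theorem~\ref{rigid}, the set $U$ is therefore empty, and $\bar f$ is congruent to $f$ by Theorem~\ref{wang}. This proves Theorem~\ref{rigid} and the first assertion of Theorem~\ref{main}.

\section{Deformations in the case of multiplicity $n-1$}

\begin{Lemma}\label{quadratic}
Let $u,\bar u$ be a Bonnet pair of developable surfaces, with non-zero principal curvature $k$. Then locally either $1/k$ is the restriction to $\Q^2_\epsilon$ of a linear form on $\R^3$, or $u,\bar u$ is a conic pair.
\end{Lemma}

\begin{proof}
Extend $k^{-2}$ to a function $q$, homogeneous of degree two, on an open cone in $\R^3$. By \eqref{ruling}, $q(x)=\gamma_s'(x)^2$ and
\[
\tfrac12\,dq=\gamma_s'(x)\big(\gamma_s'+\gamma_s''(x)\,ds\big)=\gamma_s'(x)\,\gamma_s'-\gamma_s''(x)\,\gamma_s .
\]
On the plane $\Pi=\ker\gamma_s$ of a ruling, $s$ is constant, so this is linear in $x$. Hence the third derivative of $q$ at $x$ vanishes whenever two of its arguments lie in $\Pi$.

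The same is true for the plane $\bar\Pi$ of the ruling of $\bar u$ through $x$, and $\bar\Pi\ne\Pi$ because $A_{\bar u}\ne A_u$. Take a basis $x,e,\bar e$ of $\R^3$ with $e\in\Pi$ and $\bar e\in\bar\Pi$. In any triple of these vectors, repetitions allowed, two lie in $\Pi$ or two lie in $\bar\Pi$. So the third derivative vanishes, and $q$ is a quadratic form.

The restriction $q|_\Pi=(\gamma_s')^2$ has rank one, as does $q|_{\bar\Pi}$. Choose $e,\bar e$ in their kernels. The only possibly non-zero entries of $q$ are then $q(x,x)>0$ and $q(e,\bar e)$. If $q(e,\bar e)=0$, then $q$ is the square of a linear form. Otherwise $q$ has signature $(+,+,-)$, and $\Pi,\bar\Pi$ are the two planes through $x$ tangent to its null cone. This is Example~\ref{conic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part $1)$]
By \eqref{normal}, $\mu=\pm1/n\ne0$. Propositions~\ref{local} and~\ref{key} show that $f,\bar f$ lie over a Bonnet pair near any point of $U$. By \eqref{product}, both surfaces are developable.

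If they are not a conic pair, then $1/k$ is linear by Lemma~\ref{quadratic}, so $g$ has constant curvature by \eqref{constant}. The distribution $\ker(B-\mu I)$, of rank $n-1$, is umbilical by Lemma~\ref{kernel}. Its splitting tensor acts on a line, so it is scalar. By Theorem~\ref{reduction} with $m=1$, the hypersurface $f$ lies over a curve, which is a curvature-spiral by \eqref{constant}. The same argument applies to $\bar f$.
\end{proof}

\section{Deformations in the case of multiplicity $n-2$}

\begin{proof}[Proof of Theorem~\ref{main}, part $2)$]
Remove from $U$ the boundary of the closed set $\{\mu=0\}$, which is nowhere dense. Let $p$ be a remaining point. If $\mu(p)\ne0$, Propositions~\ref{local} and~\ref{key} give 2(a).

Otherwise $\mu\equiv0$ near $p$. Then $B$ has rank two, and Proposition~\ref{minimal} provides the minimal surface and the family $f_\theta$. By Proposition~\ref{local}, $\bar B$ vanishes on $\Delta=\ker B$. On $E=\Delta^\perp$ it is trace-free and has the same norm as $B$. Hence
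\[
\bar B=\cos\theta\,B+\sin\theta\,BJ
\]
for a smooth function $\theta$. Each of $B$, $BJ=B_{\pi/2}$ and $\bar B$ satisfies \eqref{codazzi}. So, for some $1$-form $\eta$,
\[
d\theta(X)\,\bar BJZ-d\theta(Z)\,\bar BJX=\eta(X)Z-\eta(Z)X .
\]
Take $X\in E$ and $Z=T\in\Delta$. The $\Delta$-component gives $\eta|_E=0$. The $E$-component gives $d\theta(T)\bar BJ=\eta(T)I$ on $E$. As $\bar BJ$ is trace-free and invertible on $E$, we get $\eta(T)=d\theta(T)=0$. Now $\eta=0$, and a basis $X,Z$ of $E$ gives $d\theta=0$. By Theorem~\ref{wang}, $\bar f$ is congruent to $f_\theta$. This is 2(b).

Finally, suppose that $f$ lies over a surface $u$ near $p$. Since $\mu$ is the only multiple eigenvalue of $B$, the distributions $E,\Delta$ are tangent to the two factors, so $E$ is integrable. Proposition~\ref{key} then applies whether or not $\mu$ vanishes. In its last step we may use the given $u$, so $\bar f$ lies over a Bonnet mate of $u$.
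\end{proof}

The converse assertions were verified in Section~3, so Theorem~\ref{main} is proved.

\end{document}
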